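\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\B}{F_{\mathcal{S}}}
\newcommand{\X}{X_{\mathcal{S}}}
\newcommand{\AJ}{\mathfrak{J}}
\newcommand{\SG}{S^1\cdot\GL(n,\R)}
\newcommand{\GR}{G^+_2(\R^{n+2})}
\newcommand{\cip}{\mathbb{CP}^{n+1}\setminus\mathbb{RP}^{n+1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Reducing Segre structures]{Reducing 2-Segre structures\\ by means of their $\beta$-surfaces}
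\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mettler's theorem that a $\beta$-integrable $(2,n)$-Segre structure has torsion-free $\SG$-reductions near every point, these being the sections of the twistor bundle whose image is a complex submanifold. The argument works directly with the $\beta$-surfaces, involves no curvature, and is the same for all $n\geq 2$. For the Grassmannian of oriented $2$-planes, we recover the description of the reductions by quadrics from a count of zeros on a line.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the question of when a Segre structure contains a torsion-free structure with group $\SG$.

A $(2,n)$-Segre structure models the tangent spaces of a $2n$-manifold $M$ on $\R^2\otimes\R^n$. The subspaces $x\otimes\R^n$ are its $\beta$-planes, and the structure is $\beta$-integrable if each of them is tangent to a submanifold having only $\beta$-planes as tangent spaces. Such structures also appear in the literature as almost Grassmann or almost para-quaternionic structures; see~\cite{Zadnik} for a comparison. Torsion-free $\SG$-structures occur in Bryant's work~\cite{Bryant} on Finsler metrics of constant flag curvature.

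Mettler~\cite{Mettler} proved that a $\beta$-integrable $(2,n)$-Segre structure always has local torsion-free $\SG$-reductions, and identified them with the sections of a twistor bundle $\X\to M$ that have holomorphic image. His proof starts from the results of~\cite{AG,MS}, which translate $\beta$-integrability into the vanishing of the torsion for $n\geq 3$ and into self-duality for $n=2$. A torsion-free connection then defines an almost complex structure on $\X$. This is shown to be independent of the connection, and to be integrable by the Bianchi identity for $n\geq3$ and by self-duality for $n=2$. The integrability of this twistor structure is also treated by David~\cite{David}, using minimal para-quaternionic connections in dimensions $4m\geq 8$, and by \v{Z}\'adn\'\i k~\cite{Zadnik}, using the normal Cartan connection.

The purpose of this article is to prove Mettler's theorem straight from the definition of $\beta$-integrability. We keep his plan of looking for complex hypersurfaces in $\X$, but we need neither the results of~\cite{AG,MS}, nor a connection on the Segre structure, nor a separate argument for $n=2$. Instead we use the $\beta$-surfaces twice. First, they yield a bracket identity which is polynomial in the slope of the $\beta$-plane. It therefore holds for complex slopes too, where it says that $\X$ is a complex manifold. Second, two $\beta$-surfaces through each point suffice to remove the torsion of a reduction whose almost complex structure is integrable. The one substantial result we quote for this is the Newlander--Nirenberg theorem, on which~\cite{Mettler} relies as well.

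In \S\ref{segre} we construct the complex structure on $\X$. In \S\ref{red} we characterise the torsion-free reductions (Theorem~\ref{main}) and deduce that they exist locally (Corollary~\ref{local}). In \S\ref{flat}, which is not needed for these results, we determine the global reductions on the Grassmannian of oriented $2$-planes.

\begin{remark}
The theorems below are those of~\cite{Mettler}; our contribution is the proofs. The idea of continuing involutivity from real to complex $\beta$-planes is taken from LeBrun and Mason~\cite[Proposition 7.1]{LM}, who treat $n=2$ with vector fields obtained from a Levi-Civita connection. For $n=2$ the fields $L_j$ below form the usual Lax pair, and the fact that a bracket condition determines them is the uniqueness of the normal lift in~\cite{CK}. For the quaternionic counterpart of Proposition~\ref{torsion}, see~\cite{AMP}.
\end{remark}

\section{2-Segre structures and their twistor bundle}\label{segre}

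\subsection{Definitions}

Throughout, $n\geq 2$, all objects are smooth, and repeated indices are summed from $1$ to $n$. We identify $\R^2\otimes\R^n$ with $\C^n$ by $(x_1,x_2)\otimes y\mapsto (x_1+\i x_2)y$ and put
$$
H=\GL(2,\R)\otimes\GL(n,\R),\qquad P=H\cap\GL(n,\C)=\SG.
$$
The Lie algebra of $P$ is $\mathfrak{p}=\mathfrak{gl}(n,\R)+\C\,\id_n$.

\begin{defi}
A \textit{$2$-Segre structure} $\mathcal{S}$ on a $2n$-manifold $M$ is a principal $H$-subbundle $\B$ of the bundle of real linear isomorphisms $f:T_pM\to\C^n$. Its \textit{$\beta$-planes} are the subspaces $f^{-1}(e^{\i t}\R^n)$ with $f\in\B$ and $t\in\R$. A \textit{$\beta$-surface} is an $n$-dimensional submanifold of $M$ all of whose tangent spaces are $\beta$-planes. We call $\mathcal{S}$ \textit{$\beta$-integrable} if every $\beta$-plane is tangent to some $\beta$-surface.
\end{defi}

In~\cite{Mettler} the $\beta$-surfaces are taken to be maximal and are required to be unique. We will use neither property. As there, for $n=2$ the choice of the group $H$ fixes which ruling of the Segre cone consists of $\beta$-planes.

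Each $f\in\B$ pulls back multiplication by $\i$ to a complex structure on $T_pM$, and two coframes give the same complex structure precisely when they differ by an element of $P$. A point $q$ of the \textit{twistor bundle}
$$
\rho:\X=\B/P\to M
$$
is therefore a complex structure $J_q$ on $T_{\rho(q)}M$. The $P$-reductions $R_\sigma\subset\B$ correspond to the sections $\sigma$ of $\rho$, and each carries the almost complex structure $J_\sigma$ whose value at $p$ is $J_{\sigma(p)}$. A local section $\zeta$ of $R_\sigma$ is a $\C^n$-valued $1$-form whose components are a basis of the $(1,0)$-forms of $J_\sigma$.

The reduction $R_\sigma$ is \textit{torsion-free} if it has a connection without torsion. Since such connections can be patched with a partition of unity, this means that near each point there are a section $\zeta$ of $R_\sigma$ and a $\mathfrak{p}$-valued $1$-form $\theta$ with
\begin{equation}\label{tf}
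\d\zeta=-\theta\wedge\zeta.
\end{equation}

An almost complex structure is \textit{integrable} if its $(0,1)$-vector fields are closed under brackets, or equivalently, if the exterior derivatives of its $(1,0)$-forms have no $(0,2)$-part. The Newlander--Nirenberg theorem~\cite{NN} states that an integrable almost complex structure admits holomorphic coordinates near every point.

\subsection{A bracket identity}

Fix a section $\zeta$ of $\B$ over an open set $U$. Let $A_k,B_k$ be the vector fields which $\zeta$ maps to $e_k,\i e_k$, where $(e_k)$ is the standard basis of $\R^n$. For $\lambda\in\C$ put
$$
V_k=A_k+\lambda B_k.
$$
As $\lambda$ runs through $\R$, the span of the $V_k$ runs through all $\beta$-planes except the one spanned by the $B_k$. The structures $J_q$ are induced by the complex structures on the factor $\R^2$, and these correspond, through their $(-\i)$-eigenspaces, to the lines in $\C^2$ spanned by $(1,\lambda)$ with $\lambda\notin\R$. Hence we may identify
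$$
\rho^{-1}(U)=U\times(\C\setminus\R)
$$
so that the $V_k$ span the $(0,1)$-space of $J_q$ at $q=(p,\lambda)$.

Taking brackets with $\lambda$ held fixed, write
$$
[V_j,V_k]=b^l_{jk}V_l+c^l_{jk}B_l,\qquad a_j=\frac{c^k_{jk}}{1-n}.
$$
Since $A_l=V_l-\lambda B_l$, the functions $b^l_{jk}$, $c^l_{jk}$ and $a_j$ are polynomials in $\lambda$ whose coefficients are smooth real functions on $U$. Given a real or complex function $u$ on an open subset of $U$, a superscript $u$ will indicate the substitution $\lambda=u$, so that $V^u_k=A_k+uB_k$.

\begin{lemma}\label{slope}
At every point where the brackets $[V^u_j,V^u_k]$ all lie in the span of $V^u_1,\dots,V^u_n$, we have $V^u_j(u)=a_j^u$ for all $j$.
\end{lemma}

\begin{proof}
The Leibniz rule gives
$$
[V^u_j,V^u_k]=[V_j,V_k]^u+V^u_j(u)B_k-V^u_k(u)B_j.
$$
The hypothesis thus says that $(c^l_{jk})^u+V^u_j(u)\delta^l_k-V^u_k(u)\delta^l_j=0$. Now contract $k$ with $l$.
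\end{proof}

On $U\times\C$ consider the complex vector fields
$$
L_j=V_j+a_j\,\partial_\lambda.
$$

\begin{proposition}\label{lax}
If $\mathcal{S}$ is $\beta$-integrable, then $[L_j,L_k]=b^l_{jk}L_l$ on $U\times\C$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{error}
[L_j,L_k]-b^l_{jk}L_l=r^l_{jk}B_l+s_{jk}\,\partial_\lambda,
\end{equation}
where
$$
r^l_{jk}=c^l_{jk}+a_j\delta^l_k-a_k\delta^l_j,\qquad s_{jk}=L_j(a_k)-L_k(a_j)-b^l_{jk}a_l.
$$
These are polynomials in $\lambda$, so it is enough to show that they vanish for real $\lambda$. We may thus regard the $L_j$ as real vector fields on $U\times\R$, where \eqref{error} holds with the same polynomials.

Let $(p,\lambda_0)\in U\times\R$ and take a $\beta$-surface $\Sigma$ tangent at $p$ to the $\beta$-plane with parameter $\lambda_0$. After shrinking $\Sigma$, its tangent spaces are spanned by the $V^u_j$ for a real function $u$ with $u(p)=\lambda_0$, which we extend to a neighbourhood of $p$ in $U$. The $V^u_j$ are tangent to $\Sigma$, hence so are their brackets, and Lemma~\ref{slope} gives $V^u_j(u)=a^u_j$ along $\Sigma$. This says that the $L_j$ are tangent to the graph of $u|_\Sigma$. They span its tangent spaces, so at $(p,\lambda_0)$ the left side of \eqref{error} lies in the span of the $L_l$. As $(L_l,B_l,\partial_\lambda)$ is a frame, $r^l_{jk}$ and $s_{jk}$ vanish at $(p,\lambda_0)$.
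\end{proof}

\subsection{The complex structure}

The preceding identity is the integrability condition we need.

\begin{theorem}\label{twistor}
Let $\mathcal{S}$ be a $\beta$-integrable $2$-Segre structure. Then $\X$, and each of its open subsets, has exactly one integrable almost complex structure $\AJ$ satisfying
\begin{equation}\label{taut}
\rho'_q\circ\AJ=J_q\circ\rho'_q\quad\text{at every point } q.
\end{equation}
The fibres of $\rho$ are complex curves biholomorphic to $\C\setminus\R$.
\end{theorem}

\begin{proof}
On $U\times(\C\setminus\R)$ let $D$ be the complex span of $L_1,\dots,L_n,\partial_{\bar\lambda}$. Because $\lambda\neq\bar\lambda$, the fields $V_j,\bar V_j$ are linearly independent, so $D\cap\bar D=0$ and $D$ is the $(0,1)$-bundle of an almost complex structure $\AJ$. It satisfies \eqref{taut}, since $\rho'$ maps $D$ to the span of the $V_j$. It is integrable by Proposition~\ref{lax} and because $[\partial_{\bar\lambda},L_j]=0$. On each fibre, $\lambda$ is a holomorphic coordinate.

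It remains to prove uniqueness, which also shows that these local structures agree on overlaps. Let $\tilde D$ be the $(0,1)$-bundle of an integrable structure satisfying \eqref{taut} on an open subset of $\rho^{-1}(U)$. Then $\rho'$ maps $\tilde D$ onto the span of the $V_j$, so locally $\tilde D$ has a basis $W,\tilde L_1,\dots,\tilde L_n$ with $W$ and $\tilde L_j-V_j$ vertical. Modulo vertical fields,
$$
[W,\tilde L_j]\equiv W(\lambda)B_j,\qquad
[\tilde L_j,\tilde L_k]\equiv[V_j,V_k]+\tilde L_j(\lambda)B_k-\tilde L_k(\lambda)B_j.
$$
Both right sides must lie in the span of the $V_l$. The first gives $W(\lambda)=0$, so $W$ is a multiple of $\partial_{\bar\lambda}$. The second gives $\tilde L_j(\lambda)=a_j$, by the contraction used in Lemma~\ref{slope}. Hence $\tilde D=D$.
\end{proof}

\begin{remark}
The complex structure of~\cite[Theorem 2.1]{Mettler} satisfies \eqref{taut} by its definition, so it coincides with $\AJ$.
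\end{remark}

\section{Torsion-free reductions}\label{red}

From now on $\mathcal{S}$ is $\beta$-integrable and $\X$ carries the complex structure $\AJ$. We first show that the only obstruction to solving \eqref{tf} is the $(0,2)$-part of $\d\zeta$.

\begin{proposition}\label{torsion}
If $J_\sigma$ is integrable, then $R_\sigma$ is torsion-free.
\end{proposition}

\begin{proof}
Let $\zeta$ be a local section of $R_\sigma$. By assumption $\d\zeta$ has no $(0,2)$-part. Write its $(1,1)$-part as $-\psi\wedge\zeta$, where $\psi$ is a matrix of $(0,1)$-forms. Then $\phi=\psi+\bar\psi$ takes values in $\mathfrak{gl}(n,\R)$ and $\d\zeta+\phi\wedge\zeta$ has type $(2,0)$:
\begin{equation}\label{T}
\d\zeta^l+\phi^l_k\wedge\zeta^k=T^l_{jk}\,\zeta^j\wedge\zeta^k,\qquad T^l_{jk}=-T^l_{kj}.
\end{equation}

Let $\Sigma$ be a $\beta$-surface through a point $p$. Near $p$, the pullback of $\zeta$ to $\Sigma$ is $e^{\i t}\xi$, for a real function $t$ and an $\R^n$-valued coframing $\xi$ of $\Sigma$. Pulling back \eqref{T} and dividing by $e^{\i t}$ gives
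$$
\i\,\d t\wedge\xi^l+\d\xi^l+\phi^l_k\wedge\xi^k=e^{\i t}\,T^l_{jk}\,\xi^j\wedge\xi^k,
$$
and the imaginary part of this equation is
$$
\d t\wedge\xi^l=\Im\big(e^{\i t}\,T^l_{jk}\big)\,\xi^j\wedge\xi^k.
$$
By $\beta$-integrability we can choose $\Sigma$ with $t(p)=0$, and also with $t(p)=\pi/2$. It follows that $\Im T^l_{jk}(p)$ and $\Re T^l_{jk}(p)$ are both of the form $g_j\delta^l_k-g_k\delta^l_j$. As $p$ is arbitrary,
$$
T^l_{jk}=g_j\delta^l_k-g_k\delta^l_j
$$
everywhere, where the complex functions $g_j=T^k_{jk}/(n-1)$ are smooth. The right side of \eqref{T} is therefore $\gamma\wedge\zeta^l$ with $\gamma=2g_j\zeta^j$, and the $\mathfrak{p}$-valued form $\theta=\phi-\gamma\,\id_n$ solves \eqref{tf}.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal{S}$ be a $\beta$-integrable $2$-Segre structure on $M$ and $\sigma$ a section of $\rho:\X\to M$. The following are equivalent:
\begin{itemize}
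\item[(i)] the $\SG$-structure $R_\sigma$ is torsion-free;
\item[(ii)] the almost complex structure $J_\sigma$ is integrable;
\item[(iii)] $\sigma(M)$ is a complex submanifold of $\X$.
\end{itemize}
\end{theorem}

\begin{proof}
Equation \eqref{tf} shows that (i) implies (ii), and the converse is Proposition~\ref{torsion}. If (iii) holds, then by \eqref{taut} the diffeomorphism $\rho:\sigma(M)\to M$ carries the complex structure of $\sigma(M)$ to $J_\sigma$, which proves (ii).

Finally assume (ii) and write $\sigma$ locally as $\lambda=u$. The $V^u_j$ span the $(0,1)$-bundle of $J_\sigma$, so Lemma~\ref{slope} applies and gives
$$
\sigma'(V^u_j)=L_j+V^u_j(\bar u)\,\partial_{\bar\lambda}\in D.
$$
Thus the embedding $\sigma:(M,J_\sigma)\to(\X,\AJ)$ is holomorphic, which proves (iii).
\end{proof}

\begin{corollary}\label{local}
A $\beta$-integrable $2$-Segre structure has a torsion-free $\SG$-reduction in a neighbourhood of each point $p\in M$. The fibre of the reduction over $p$ can be prescribed.
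\end{corollary}

\begin{proof}
Let $q\in\rho^{-1}(p)$. By Theorem~\ref{twistor} and the Newlander--Nirenberg theorem there are holomorphic coordinates centred at $q$. The fibre of $\rho$ is a complex curve, so one of the coordinate hyperplanes is transverse to it at $q$. By the inverse function theorem, near $q$ this hyperplane is the image of a local section $\sigma$ with $\sigma(p)=q$. By Theorem~\ref{main}, $R_\sigma$ is torsion-free.
\end{proof}

\section{The Grassmannian}\label{flat}

\subsection{The twistor bundle}

Let $M=\GR$ be the Grassmannian of oriented $2$-planes. The isomorphisms $T_\Pi M\simeq\operatorname{Hom}(\Pi,\R^{n+2}/\Pi)$ define a $2$-Segre structure on $M$. A $\beta$-plane consists of the maps which vanish on a given line in $\Pi$. The planes containing that line form a $\beta$-surface, so the structure is $\beta$-integrable. The points of $\X$ over $\Pi$ are the maps $A\mapsto A\circ I$, where $I$ is a complex structure on $\Pi$.

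For $[z]\in\cip$, let $\rho_0([z])$ be the plane $\Pi$ with oriented basis $\Re z,\Im z$, and let $I$ be the complex structure on $\Pi$ with $Iz=\i z$. This identifies $\cip$ with a component $X_0$ of $\X$, the other component being obtained by changing the sign of $I$. The sections of $\rho_0$ are thus the $P$-reductions of the $\GL^+(2,\R)\otimes\GL(n,\R)$-structure $F_0\subset\B$ lying over $X_0$.

\begin{proposition}\label{cp}
On $X_0=\cip$, the complex structure $\AJ$ is the standard one.
\end{proposition}

\begin{proof}
The derivative of $\rho_0$ sends a variation $w\in\C^{n+2}$ of $z$ to the real map $A_w$ whose complexification takes $z$ to $w$ modulo $\Pi_\C$. Since $Iz=\i z$, we get $A_{\i w}=A_w\circ I$. Hence the standard complex structure satisfies \eqref{taut}, and Theorem~\ref{twistor} applies.
\end{proof}

\subsection{Quadrics}

Write $-\Pi$ for the plane $\Pi$ with the opposite orientation. The real points of the projective line $\mathbb{P}(\Pi_\C)$ form a circle, which divides it into the two discs $\rho_0^{-1}(\Pi)$ and $\rho_0^{-1}(-\Pi)$.

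\begin{theorem}\label{quadric}
A subset $Q\subset\mathbb{CP}^{n+1}$ is a smooth quadric without real points if and only if it is a complex submanifold and the image of a section of $\rho_0$.
\end{theorem}

\begin{proof}
If $Q$ is a complex submanifold and the image of a section, then it is a compact complex hypersurface without real points. By Chow's theorem~\cite{Chow} that closed complex submanifolds of projective space are algebraic, $Q$ is a smooth algebraic hypersurface. It meets a line $\mathbb{P}(\Pi_\C)$ transversally, once in each disc, so its degree is $2$.

Conversely, let $Q$ be a smooth quadric without real points. Its equation has two zeros on each line $\mathbb{P}(\Pi_\C)$, counted with multiplicity, and none on the real circle. By the argument principle, the number $m(\Pi)$ of zeros in $\rho_0^{-1}(\Pi)$ is locally constant. It is therefore constant, because $\GR$ is connected. From $m(\Pi)+m(-\Pi)=2$ we obtain $m=1$. So $Q$ meets every fibre in a single point, and does so transversally. By the inverse function theorem it is the image of a smooth section.
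\end{proof}

Together with Theorem~\ref{main} and Proposition~\ref{cp}, this recovers~\cite[Corollary 4.1]{Mettler}.

\begin{corollary}
The map $R_\sigma\mapsto\sigma(\GR)$ is a bijection from the torsion-free $\SG$-reductions of $F_0$ onto the smooth quadrics in $\mathbb{CP}^{n+1}$ that have no real points.\qed
\end{corollary}

\end{document}
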